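\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Lower bounds on odd order character sums, uniformly in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldmakher and Lamzouri showed that sums of characters of a fixed odd order $g$ can reach $\sqrt q(\log\log q)^{1-\delta_g-\epsilon}$, and later work has made this very precise for fixed $g$. We prove a lower bound which is uniform in $g$, holds for prime conductors, and on GRH is best possible up to a factor $2$. It shows that odd order characters reach Paley's size $\sqrt q\log\log q$ once $g\gg\sqrt{\log\log\log q}$; on GRH they do so no sooner. The proof is unconditional for $g\leq(\log q)^{o(1)}$, and extends to $g\leq q^c$ by a recently announced zero-free half-plane for Hecke $L$-functions. For fixed $g$ we also add a secondary term to the best known lower bound.
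\end{abstract}
\subjclass[2010]{Primary 11L40}

\maketitle

\section{Introduction}

We study how large
\[
M(\chi):=\max_t\Big|\sum_{n\leq t}\chi(n)\Big|
\]
can be for a primitive character $\chi \pmod q$ of a prescribed odd order $g\geq3$, which is allowed to grow with $q$. Write $\log_j$ for the $j$th iterated logarithm. Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), Montgomery and Vaughan \cite{MV} sharpened the P\'olya--Vinogradov inequality to $M(\chi)\ll\sqrt q\log_2q$. Paley \cite{Pa} had already found quadratic characters whose sums are this large.

Granville and Soundararajan \cite{GS} showed that characters of fixed odd order have smaller sums. Put
\[
\delta_g=1-\frac g\pi\sin\frac\pi g .
\]
Goldmakher \cite{Go} proved on GRH that their maximal size is $\sqrt q(\log_2q)^{1-\delta_g+o(1)}$, and Goldmakher and Lamzouri \cite{GL} removed GRH from the lower bound. The term $o(1)$ was analysed by Lamzouri and Mangerel \cite{LM}, and then by Mangerel \cite{Ma}, who found the order of magnitude. The strongest result that we know of involves the constant
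\[
c_g=\frac{e^{\gamma-1/4}}{\pi}\Big(\frac{3g}{4\pi\sin(\pi/g)}\Big)^{1/4}.
\]

\begin{thma}[Dong and Wang, Theorem 2 of \cite{DW}]
Fix an odd $g\geq3$. For large $Q$, at least $\lfloor Q^{1-1/\log_2Q}\rfloor$ primitive characters of order $g$ and conductor $q\in(Q,2Q]$ satisfy
\[
M(\chi)\geq(c_g-o(1))\sqrt q\,\frac{(\log_2q)^{1-\delta_g}(\log_5q)^{\delta_g}}{(\log_3q)^{1/4}} .
\]
On GRH, the reverse inequality holds for all such characters if $c_g$ is replaced by $2c_g$.
\end{thma}

Since $c_g\asymp\sqrt g$, this lower bound cannot be expected to hold uniformly. Moreover, if no condition is placed on the size of the odd order, then $M(\chi)$ does get as large as $\sqrt q\log_2q$ (see \cite[\S1]{DW}). Our goal is to describe everything in between.

For even $k\geq 2$ and for $m\geq3$, define
\[
\delta_{g,k}=1-\frac{\sin(\pi/g)}{k\tan(\pi/gk)},\qquad k(m)=\frac{\lambda(m)}{\gcd(\lambda(m),g)},
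\]
where $\lambda(m)$ is the exponent of $(\mathbb Z/m\mathbb Z)^\times$. Set
\[
H_g(L)=\max_{m\geq3}\frac{L^{1-\delta_{g,k(m)}}}{\sqrt m},\qquad
\cM_g(Q)=\frac{e^\gamma}{\pi}(\log_5Q)^{\delta_g}H_g(\log_2Q).
\]
By Lemma \ref{lem:H} below we have, with absolute implied constants,
\begin{equation}\label{eq:order}
\cM_g(Q)\asymp(\log_2Q)^{1-\delta_g}(\log_5Q)^{\delta_g}\min\Big\{1,\frac{\sqrt g}{(\log_3Q)^{1/4}}\Big\}.
\end{equation}
For fixed $g$, the quantity $\sqrt q\,\cM_g(Q)$ is asymptotic to the lower bound of Theorem A. If $g/\sqrt{\log_3Q}\to\infty$, then $\cM_g(Q)\sim e^\gamma\log_2Q/(\pi\sqrt3)$. In the transition, if $g$ is prime and $g\sim\tau\sqrt{\log_3Q}$, then
\begin{equation}\label{eq:transition}
\frac{\cM_g(Q)}{\log_2Q}\longrightarrow\frac{e^\gamma}\pi\max_{m\geq3}\frac1{\sqrt m}\exp\Big(-\frac{\pi^2}{6\tau^2}\Big(1+\frac2{\lambda(m)^2}\Big)\Big).
\end{equation}

Very large orders require a zero-free half-plane. For $1/2\leq\vartheta<1$, let $Z(\vartheta)$ be the statement that no finite order Hecke $L$-function of a field $\Q(\mu_n)$, $n\geq1$, vanishes in $\Re s>\vartheta$. Here $\mu_n$ is the group of $n$th roots of unity.

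\begin{thmb}[OpenAI, Theorem 1.2 of \cite{OAI}]
If $K$ is a cyclotomic field containing $\mu_{12}$, then no finite order Hecke $L$-function of $K$ vanishes in $\Re s>1-10^{-6}$.
\end{thmb}

An $L$-function of $\Q(\mu_n)$ is a factor of its base change to $\Q(\mu_{12n})$, and the other factors are holomorphic for $s\neq1$. Hence Theorem B gives $Z(1-10^{-6})$. Liu \cite{Liu} has announced $Z(7/8)$. As these are recent preprints, we name the assumption $Z(\vartheta)$ wherever it is used.

Let $\cF_g(Q)$ be the set of characters of order $g$ whose conductor $q$ is a \emph{prime} in $(Q,2Q]$. In the theorems below, $0<\epsilon<1/2$ is fixed, $Q$ is large, and each $o(1)$ is uniform in $g$.

\begin{Thm}\label{thm:main}
Let $g\geq3$ be odd.

\textup{(a)} If $g\leq(\log Q)^{1-\epsilon}$, then at least $Q^{1-\epsilon}$ characters $\chi\in\cF_g(Q)$ satisfy
\[
M(\chi)\geq\Big(1-\frac{\log g}{\log_2Q}-o(1)\Big)\sqrt q\,\cM_g(Q).
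\]

\textup{(b)} If $Z(\vartheta)$ holds and $g\leq Q^{1-\vartheta-\epsilon}$, then at least $Q^{1-\epsilon}$ characters $\chi\in\cF_g(Q)$ satisfy
\[
M(\chi)\geq(1-o(1))\sqrt q\,\cM_g(Q).
\]
\end{Thm}

Thus, by Theorem B, the bound in (b) holds for every odd $g\leq Q^{10^{-7}}$. Under the Riemann Hypothesis for Hecke $L$-functions the range is $g\leq Q^{1/2-\epsilon}$. This is essentially the range in which that hypothesis is known to give any character of order $g$ and prime conductor at most $2Q$.

At both ends of the range we obtain a secondary term. In particular, we improve the lower bound of Theorem A in its own setting.

\begin{Thm}\label{thm:second}
\textup{(a)} Fix an odd $g\geq3$. At least $Q^{1-\epsilon}$ characters $\chi\in\cF_g(Q)$ satisfy
\[
M(\chi)\geq c_g\sqrt q\,\frac{(\log_2q)^{1-\delta_g}}{(\log_3q)^{1/4}}\big(\log_5q+\log_6q-O_g(1)\big)^{\delta_g}.
\]

\textup{(b)} If $Z(\vartheta)$ holds and $g$ is odd with $\log_2Q\leq g\leq Q^{1-\vartheta-\epsilon}$, then at least $Q^{1-\epsilon}$ characters $\chi\in\cF_g(Q)$ satisfy
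\[
M(\chi)\geq\frac{e^\gamma}{\pi\sqrt3}\sqrt q\,\big(\log_2q+\log_3q-O(1)\big).
\]
\end{Thm}

Our last theorem shows that $\cM_g(Q)$ is the right function.

\begin{Thm}\label{thm:upper}
\textup{(a)} Assume GRH. Uniformly over all primitive characters $\chi\pmod q$ of any odd order $g\geq 3$,
\[
M(\chi)\leq(2+o(1))\sqrt q\,\cM_g(q)\qquad(q\to\infty).
\]

\textup{(b)} Assume $Z(\vartheta)$. There is $c=c(\epsilon,\vartheta)>0$ such that, for odd $3\leq g\leq Q^{1-\vartheta-\epsilon}$, all but $Q^{1-c}$ characters $\chi\in\cF_g(Q)$ satisfy
\[
M(\chi)\leq\big((1-\vartheta)^{-\delta_g}+\epsilon\big)\sqrt q\,\cM_g(Q).
\]
\end{Thm}

So on GRH the maximal order of $M(\chi)/\sqrt q$ is \eqref{eq:order} throughout the ranges of Theorem \ref{thm:main}, and it is $\asymp\log_2q$ exactly when $g\gg\sqrt{\log_3q}$. If $g\to\infty$, however slowly, then $(1-\vartheta)^{-\delta_g}\to1$. In that case the constant $1$ in Theorem \ref{thm:main}(b) is exact, since any larger constant is attained by at most $Q^{1-c}$ characters. We do not remove the factor $2$ in Theorem \ref{thm:upper}(a). It is the analogue of the factor $2$ in Littlewood's conditional bound for $L(1,\chi)$. For fixed $g$, its removal is Conjecture 1 of \cite{DW}.

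As in all the work cited, we make $\chi$ mimic an odd character $\psi$ of small conductor. The exponents $\delta_{g,k}$ come from \cite{GS,Go}, and their balance against the conductor of $\psi$ comes from \cite{LM}. The idea of also choosing $\psi$ well at small primes is from \cite{Ma}. We select both $\psi$ and $\chi$ by averaging against products of Fej\'er kernels. This is a form of the resonance method; compare \cite{So}, and \cite{AMMP} for secondary terms. Its cost does not depend on $g$, whereas prescribing the values of $\chi$ exactly costs a factor $g$ at every prime. The proof of Theorem \ref{thm:upper} follows the plan of \cite{GS}. For fixed $g$, that plan was carried out with sharp constants in \cite[\S\S3--4]{DW}.

\section{The key lemmas}

Throughout, $g\geq3$ is odd, $\delta=\delta_g$, $e(t)=e^{2\pi it}$, and $P^+(n)$ is the largest prime factor of $n$. Implied constants may depend on the fixed parameters $\epsilon,\vartheta,\alpha$, but not on $g$ unless this is indicated.

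Define $\rho(e^{i\varphi})=1-\cos(\varphi/g)$ for $|\varphi|\leq\pi$. For $|u|=1$ we then have
\begin{equation}\label{eq:rho}
\max_{\omega\in\mu_g}\Re(\omega\bar u)=1-\rho(u^g),\qquad 0\leq\rho(u)\leq\tfrac12,\qquad \rho(u)\ll\frac{|u-1|^2}{g^2}.
\end{equation}
Integration gives $\rho(u)=\sum_{j\in\mathbb Z}b_ju^j$, where $b_0=\delta$ and $b_j=(-1)^j(1-\delta)/(g^2j^2-1)$ for $j\ne0$. For even $k$, the partial fraction expansion of the cotangent shows that
\begin{equation}\label{eq:dgk}
\sum_{k\mid j}b_j=\delta_{g,k}=\delta+\frac{\pi^2(1-\delta)}{3g^2k^2}+O\Big(\frac1{g^4k^4}\Big),
\end{equation}
with a positive error term. It also shows that $\delta_{g,k}$ decreases with $k$. In particular $\delta_{g,k}\leq\delta_{g,2}=\sin^2(\pi/2g)\leq1/4$. Note also that $\delta<0.174$.

\begin{lem}\label{lem:H}
Let $L\geq3$ and $A=\pi^2(1-\delta)(\log L)/(3g^2)$. Then
\[
H_g(L)\leq(4eA)^{-1/4}L^{1-\delta}\qquad\text{and}\qquad H_g(L)\asymp L^{1-\delta}\min(1,A^{-1/4}).
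\]
\end{lem}

\begin{proof}
By \eqref{eq:dgk} and $k(m)\leq m$, the $m$th term in the definition of $H_g(L)$ is at most $L^{1-\delta}m^{-1/2}e^{-A/m^2}$. As a function of a real variable $m$, this is largest at $m=2\sqrt A$. Both upper bounds follow. For the lower bound, let $m\geq8$ be a power of $2$ with $m\asymp1+\sqrt A$, so that $k(m)=m/4$, and use \eqref{eq:dgk}.
\end{proof}

This proves \eqref{eq:order}. For fixed $g$, a prime $m\equiv2\pmod g$ with $m\sim2\sqrt A$ shows that the first bound is an asymptotic equality. When $g\gg\sqrt{\log L}$, only bounded $m$ matter and $\delta_{g,k}\sim\pi^2(1+2/k^2)/(6g^2)$. These remarks give the asymptotics for $\cM_g(Q)$ stated in the introduction, including \eqref{eq:transition}.

Let $\nu$ be a finite order Hecke character of conductor $\mathfrak f$, over a field $K$ of degree $n$ and absolute discriminant $D_K$. If $L(s,\nu)\neq0$ for $\Re s>\vartheta$, then for $x\geq2$
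\begin{equation}\label{eq:pnt}
\sum_{N\mathfrak p\leq x}\nu(\mathfrak p)\log N\mathfrak p=\mathbf 1_{\nu=1}\,x+O\big(x^\vartheta(\log x)\log(D_KN\mathfrak f\,x^n)\big).
\end{equation}
This follows from the explicit formula just as in the case $\vartheta=1/2$; see \cite{LO} or \cite[Theorem 5.15]{IK}.

\begin{lem}\label{lem:primes}
Let $\xi\pmod m$ have even order $k$, let $|\zeta|=1$, and let $2\leq u\leq v$. Suppose either that $m\leq(\log u)^{10}$, or that no Dirichlet $L$-function vanishes in $\Re s>\vartheta$ and $u\geq(\log m)^\alpha$ for a fixed $\alpha>1/(1-\vartheta)$. Then
\[
\sum_{\substack{u<p\leq v\\p\nmid m}}\frac{\rho(\zeta\xi(p))}p=\Big(\delta_{g,k}+O\Big(\frac1{g^2k^2}\Big)\Big)\log\frac{\log v}{\log u}+O\Big(\frac1{g^2\log u}\Big).
\]
The first error term may be omitted if $\zeta=1$.
\end{lem}

\begin{proof}
If $k\nmid j$, then $\sum_{u<p\leq v}\xi^j(p)/p\ll1/\log u$, by the Siegel--Walfisz theorem or by \eqref{eq:pnt}. If $k\mid j$, the same sum is $\log(\log v/\log u)+O(1/\log u)$. Now insert the Fourier series of $\rho$ and use \eqref{eq:dgk}.
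\end{proof}

Next we pass from $M(\chi)$ to the quantity
\[
S(f;Y):=\max_{\theta}\Big|\sum_{P^+(n)\leq Y}\frac{f(n)}n\sin(2\pi n\theta)\Big| .
\]
We use Corollary 1 of \cite{MV}. It states that if $f$ is multiplicative, $|f|\leq1$, $|\theta-b/r|\leq r^{-2}$, $(b,r)=1$ and $2\leq R\leq r\leq x/R$, then
\begin{equation}\label{eq:MV}
\sum_{n\leq x}f(n)e(n\theta)\ll\frac x{\log x}+\frac{x(\log R)^{3/2}}{\sqrt R}.
\end{equation}
We also use Rankin's bound
\begin{equation}\label{eq:rankin}
\sum_{\substack{n>X\\P^+(n)\leq Y}}\frac1n\ll X^{-1/\log Y}\log Y .
\end{equation}
Results similar to the next lemma appear in \cite{BGGK,LN,DW}.

\begin{lem}\label{lem:trunc}
Let $Y=(\log Q)^{100}$. For all but $Q^{1/2}$ even primitive characters $\chi$ of conductor $q\in(Q,2Q]$,
\[
\frac{M(\chi)}{\sqrt q}=\frac{S(\chi;Y)}\pi+O(1).
\]
On GRH there are no exceptions.
\end{lem}

\begin{proof}
For even $\chi$, P\'olya's expansion \cite[\S9.4]{MVbook} reads
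\[
\sum_{n\leq t}\chi(n)=\frac{\tau(\chi)}\pi\sum_{n\leq q}\frac{\bar\chi(n)}n\sin\frac{2\pi nt}q+O(\log q).
\]
By \eqref{eq:rankin}, it is enough to show that $\sum_{n\leq q,\,P^+(n)>Y}\chi(n)e(n\theta)/n\ll1$ uniformly in $\theta$. On GRH this sum is $O(Y^{-1/6}\log^2q)$, by \cite[Proposition 2.3 and Lemma 5.2]{GS}. In general, put $\ell=\log Q$ and
\[
U(x,\theta)=\sum_{n\leq x,\ P^+(n)>Y}\chi(n)e(n\theta).
\]
By partial summation, it suffices to prove that $U(x,\theta)\ll x/\ell$ for $Y<x\leq2Q$.

Let $R=\ell^3$. Choose a reduced fraction $b/r$ with $r\leq x/R$ and $|\theta-b/r|\leq R/(rx)$. If $x>Q^{1/8}$ and $r\geq R$, the required bound follows from \eqref{eq:MV}, applied to $\chi$ and to $\chi\mathbf 1_{P^+(n)\leq Y}$. Otherwise $r\leq Q^{1/8}$. Then $U(x,\theta)=U(x',\theta')+O(x/\ell)$ for some $x'=Y(1+1/\ell)^j\leq x$ and $\theta'=b/r+j'/(\ell x')$, with integers $j\geq 0$ and $|j'|\leq\ell R$. There are $O(Q^{1/4}\ell^6)$ such pairs $(x',\theta')$, with $\theta'$ taken modulo $1$.

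Fix one pair. Then
\[
U(x',\theta')=\sum_{m\leq x'/Y}\chi(m)\sum_{\substack{Y<p\leq x'/m\\p\geq P^+(m)}}\chi(p)e(mp\theta').
\]
Let $k=\lceil2\log Q/\log Y\rceil$. If $X\geq Y$ and $|a_p|\leq1$, the large sieve gives
\[
\sum_{q\leq2Q}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{p\leq X}a_p\chi(p)\Big|^{2k}\leq(4Q^2+X^k)\,k!\,X^k\leq5\,k!\,X^{2k}.
\]
By Minkowski's inequality, $\sum_q\sum^*_\chi|U(x',\theta')|^{2k}\leq(x'\ell^2)^{2k}$. So at most $\ell^{6k}\leq\ell^6Q^{0.12}$ characters have $|U(x',\theta')|>x'/\ell$. Summing over the pairs completes the proof.
\end{proof}

Our last lemma compares $\cF_g(Q)$ with a random model. Write $\E$ for the average over $\chi\in\cF_g(Q)$. Write $\bE$ for the expectation when the values $\chi(p)$ are replaced by independent variables, uniform on $\mu_g$. For a function $G$ on a finite product of copies of $\mu_g$, let $\|G\|$ be the sum of the absolute values of its Fourier coefficients. This norm is submultiplicative.

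\begin{lem}\label{lem:equi}
In each of the following cases $|\cF_g(Q)|\sim Q/\log Q$.

\textup{(a)} Let $g\leq(\log Q)^{1-\epsilon}$, and let $\mathcal S$ be a set of primes with $\sum_{p\in\mathcal S}\log p\leq\log Q/(g(\log_2Q)^2)$. For any function $G$ of $(\chi(p))_{p\in\mathcal S}$,
\[
\E\,G=\bE\,G+O\big(\bE|G|/\log Q\big).
\]

\textup{(b)} Assume $Z(\vartheta)$, and let $g\leq Q^{1-\vartheta-\epsilon}$ and $Y=(\log Q)^{100}$. For any function $G$ of $(\chi(p))_{p\leq Y}$,
\[
\E\,G=\bE\,G+O\big(Q^{-\epsilon/2}\|G\|\big).
\]
\end{lem}

\begin{proof}
Let $K=\Q(\mu_g)$, of degree $n=\phi(g)$. The $g$th power residue symbol $\mathfrak q\mapsto(\frac{\cdot}{\mathfrak q})_g$ is a bijection from the degree one primes of $K$ with norm in $(Q,2Q]$ to $\cF_g(Q)$. The primes of higher degree and norm at most $2Q$ number $O(g\sqrt Q)$.

If a rational number $a$ is a $g$th power in $K$, then it is one in $\Q$. Indeed, its real $g$th root lies in the abelian field $K$, and so generates a real normal extension of $\Q$. Since $g$ is odd, $X^g-a$ has only one real root, and this root is therefore rational. By Kummer theory, for any finite set $\mathcal S$ of primes, the field $E=K(p^{1/g}:p\in\mathcal S)$ has Galois group $\mu_g^{\mathcal S}$ over $K$. The Frobenius element of an unramified $\mathfrak q$ is $((\frac p{\mathfrak q})_g)_{p\in\mathcal S}$.

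Put $P=\prod_{p\in\mathcal S}p$. The extension $E/K$ is unramified outside $gP$. By Hensel's lemma, elements congruent to $1$ modulo $g^2\mathfrak p$ are $g$th powers in $K_{\mathfrak p}$. So the conductor $\mathfrak f$ of any character of $\mathrm{Gal}(E/K)$ divides $g^3P$. As $D_K\leq g^n$, we get
\begin{equation}\label{eq:cond}
\log\mathcal D\ll g\log(gP),\qquad\text{where }\ \mathcal D=D_Kn^n\max N\mathfrak f .
\end{equation}

For (b), take $\mathcal S=\{p\leq Y\}$. By \eqref{eq:pnt} and \eqref{eq:cond}, if $a=\prod_{p\leq Y}p^{e_p}$ with $0\leq e_p<g$, then
\[
\sum_{\chi\in\cF_g(Q)}\chi(a)=\mathbf 1_{a=1}\big(\Li(2Q)-\Li(Q)\big)+O\big(Q^\vartheta gY\log^2Q\big).
\]
Expanding $G$ into characters gives the result.

For (a), we use Theorem 1.4 of Thorner and Zaman \cite{TZ}. It provides absolute constants $C_1,C_2>0$ such that, for $x\geq\mathcal D^{C_1}$, the number of primes of $K$ of norm at most $x$ with a given Frobenius element in the abelian extension $E/K$ is
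\[
\frac{\Li(x)-\theta_1\Li(x^{\beta_1})}{[E:K]}\Big(1+O\Big(e^{-C_2\log x/\log\mathcal D}+e^{-\sqrt{C_2(\log x)/n}}\Big)\Big).
\]
Here $|\theta_1|\leq1$, and $\theta_1=0$ unless the $L$-function of a real character of $\mathrm{Gal}(E/K)$ has an exceptional real zero $\beta_1$. Our group has odd order, so such a $\beta_1$ is a zero of $\zeta_K$. It is therefore a zero of a Dirichlet $L$-function of conductor dividing $g$, whence $1-\beta_1\gg g^{-1/2}(\log g)^{-2}$. Also $\log\mathcal D\ll\log Q/(\log_2Q)^2$ and $[E:K]=Q^{o(1)}$. Taking $x=Q$ and $x=2Q$, we find that each pattern of values on $\mathcal S$ is taken by
\[
g^{-|\mathcal S|}\big(\Li(2Q)-\Li(Q)\big)\big(1+O(1/\log Q)\big)
\]
characters in $\cF_g(Q)$. This proves (a).
\end{proof}

\section{Proof of Theorems 1 and 2}

For $|u|=1$ and an integer $D\geq1$, the Fej\'er kernel is
\[
\Phi_D(u)=\sum_{|j|<D}\Big(1-\frac{|j|}D\Big)u^j=\frac1D\Big|\sum_{0\leq j<D}u^j\Big|^2 .
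\]
Its coefficients add up to $D$, and $\Phi_D(u)|u-1|^2=|u^D-1|^2/D$. Let $X$ be uniform on the unit circle, or uniform on $\mu_g$ with $D\leq g$. Then
\begin{equation}\label{eq:fejer}
\bE\,\Phi_D(X)=1,\qquad\bE\,\Phi_D(X)|X-1|^2\leq2/D .
\end{equation}
If $X$ is uniform on $\mu_g$ and $D=g$, the second expectation is zero. By Chebyshev's estimate,
\begin{equation}\label{eq:cost}
\prod_{p\leq z}\lceil z/p\rceil=\exp\big(O(z/\log z)\big).
\end{equation}
For a Dirichlet character $\psi$, put
\[
P(\psi;y)=\prod_{p\leq y}\max_{\omega\in\mu_g}\Big|1-\frac{\omega\bar\psi(p)}p\Big|^{-1}.
\]

\begin{pro}\label{pro:chi}
In case \textup{(a)} of Theorem \ref{thm:main}, let $y=\log Q/(g(\log_2Q)^3)$. In case \textup{(b)}, let $y=c\log Q\log_2Q$, where $c=c(\epsilon)>0$ is small. Let $\psi\pmod m$ be odd and primitive. Then at least $Q^{1-\epsilon}$ characters $\chi\in\cF_g(Q)$ satisfy
\[
\frac{M(\chi)}{\sqrt q}\geq\Big(1+O\Big(\frac1{\log y}\Big)\Big)\frac{\sqrt m}{\pi\phi(m)}P(\psi;y)-O(1).
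\]
\end{pro}

\begin{proof}
Put $Y=(\log Q)^{100}$, $\ell_p(\omega)=-\log|1-\omega\bar\psi(p)/p|$, and $\Lambda(\chi)=\sum_{p\leq Y}\ell_p(\chi(p))$. Since $\psi$ is odd and primitive, $\sum_{b\bmod m}\psi(b)\sin(2\pi nb/m)=-i\tau(\psi)\bar\psi(n)$. Therefore
\[
S(\chi;Y)\geq\frac{\sqrt m}{\phi(m)}e^{\Lambda(\chi)}.
\]
Characters of odd order are even. So by Lemma \ref{lem:trunc}, it suffices to find $2Q^{1-\epsilon}$ characters with $\Lambda(\chi)\geq\log P(\psi;y)-O(1/\log y)$.

Let $\omega_p\in\mu_g$ maximize $\ell_p$. Take $D_p=g$ in case (a) and $D_p=\min(g,\lceil y/p\rceil)$ in case (b). Define
\[
W(\chi)=\prod_{p\leq y}\Phi_{D_p}(\chi(p)\bar\omega_p).
\]
In both cases $0\leq W\leq\|W\|\leq\prod_{p\leq y}D_p\leq Q^{\epsilon/4}$; in case (b) this uses \eqref{eq:cost}. Also $\|\ell_p\|\ll1/p$. We apply Lemma \ref{lem:equi}, in case (a) with $\mathcal S$ consisting of $p$ and the primes up to $y$. For every $p\leq Y$ this gives
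\[
\E\,W=1+O\Big(\frac1{\log Q}\Big),\qquad\E\,W\ell_p=\bE\,W\ell_p+O\Big(\frac1{p\log Q}\Big).
\]

If $p>y$, then $\bE\,W\ell_p=\bE\,\ell_p\ll p^{-2}$. If $p\leq y$, then $|\ell_p(\omega)-\ell_p(\omega_p)|\ll|\omega-\omega_p|/p$. So \eqref{eq:fejer} and the Cauchy--Schwarz inequality give
\[
\bE\,W\ell_p=\ell_p(\omega_p)+O\big((py)^{-1/2}\big),
\]
with no error at all when $D_p=g$. Now $\sum_{p\leq y}(py)^{-1/2}\ll1/\log y$. Hence $\E\,W(\Lambda-\Lambda_0)\geq0$, where $\Lambda_0=\log P(\psi;y)-C/\log y$ and $C$ is a suitable constant.

Since $|\Lambda-\Lambda_0|\ll\log_3Q$, the set $\mathcal G$ of characters with $\Lambda\geq\Lambda_0-1/\log y$ must satisfy $\E\,W\mathbf 1_{\mathcal G}\gg(\log y\log_3Q)^{-1}$. As $W\leq Q^{\epsilon/4}$, we conclude that $|\mathcal G|\geq2Q^{1-\epsilon}$.
\end{proof}

It remains to choose $\psi$. If $p\nmid m$, then by \eqref{eq:rho} the factor of $P(\psi;y)$ at $p$ equals
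\[
(1-1/p)^{-1}\big(1+2w_p\rho(\psi(p)^g)\big)^{-1/2},\qquad w_p=\frac p{(p-1)^2}=\frac1p+O\Big(\frac1{p^2}\Big).
\]
Put $L=\log y$. For $m\leq y$, Mertens' theorem now gives
\begin{equation}\label{eq:Delta}
\frac{\sqrt m}{\phi(m)}P(\psi;y)\geq\Big(1+O\Big(\frac1L\Big)\Big)\frac{e^\gamma L}{\sqrt m}\,e^{-\Delta},\qquad
\Delta=\sum_{\substack{p\leq y\\p\nmid m}}w_p\rho(\psi(p)^g).
\end{equation}

\begin{pro}\label{pro:psi}
Let $y$ be large and $L=\log y$. For every odd $g\geq3$ there is an odd primitive character $\psi\pmod m$ with
\[
\frac{\sqrt m}{\phi(m)}P(\psi;y)\geq(1-o(1))e^\gamma(\log_3L)^\delta H_g(L).
\]
If $g\leq\log_2L$, the right side may be replaced by
\begin{equation}\label{eq:finer}
\Big(1+O\Big(\frac1{\log_3L}\Big)\Big)\pi c_g\frac{L^{1-\delta}}{(\log L)^{1/4}}(\log_3L+\log_4L)^\delta .
\end{equation}
\end{pro}

\begin{proof}
Suppose first that $g>\log_2L$, so that $(\log_3L)^\delta=1+o(1)$. Let $m$ attain the maximum defining $H_g(L)$. By Lemma \ref{lem:H}, $m\ll\sqrt{\log L}$. A finite abelian group is generated by its elements of maximal order, so there is an odd character $\psi\pmod m$ of order $\lambda(m)$. Its conductor $m'\geq3$ has $\lambda(m')=\lambda(m)$, so $m'=m$ by maximality. The character $\psi^g$ has order $k(m)$. Bounding the primes $p\leq e^m$ by \eqref{eq:rho} and the others by Lemma \ref{lem:primes}, we get
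\[
\Delta\leq\delta_{g,k(m)}\log L+O(g^{-2}\log m)=\delta_{g,k(m)}\log L+o(1).
\]
The claim follows from \eqref{eq:Delta}.

Now suppose that $g\leq\log_2L$. Put $m_0=2\sqrt A$, with $A$ as in Lemma \ref{lem:H}, so that $\log m_0\sim\frac12\log_2L$. By the Siegel--Walfisz theorem, there are $\gg m_0/\log^3m_0$ primes $m\equiv2\pmod g$ with $m_0<m\leq m_0(1+1/\log m_0)$. Choose such an $m$ uniformly at random, and then choose $\xi$ uniformly among the characters modulo $m$ of order $m-1$. Since $(g,m-1)=1$, we have $\xi=\psi^g$ for a character $\psi$ of order $m-1$, which is odd and primitive. We redefine $\xi(m)=1$ and extend $\xi$ multiplicatively to the positive rationals. In this proof, $\E$ denotes the average over $\xi$, and $\bE$ refers to independent values $\xi(p)$, uniform on the unit circle.

Let $a=a_1/a_2\neq1$ be a positive rational with $\log\max(a_1,a_2)\leq m_0^{1/4}$. Only $O(m_0^{3/4})$ primes divide
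\[
a_1a_2\prod_{d\leq m_0^{1/4}}(a_1^d-a_2^d).
\]
For any other $m$, the order $d$ of $a$ modulo $m$ exceeds $m_0^{1/4}$, and the average of $\xi(a)$ is the normalized Ramanujan sum $\mu(d)/\phi(d)$. Therefore
\begin{equation}\label{eq:orth}
\E\,\xi(a)\ll m_0^{-1/5}.
\end{equation}

Let $z=c_0\log m_0\log_2m_0$ and $z_1=\exp(m_0^{1/8})$, and put
\[
W=\prod_{p\leq z}\Phi_{\lceil z/p\rceil}(\xi(p)).
\]
By \eqref{eq:cost}, the coefficients of $W$ add up to at most $m_0^{1/10}$ if $c_0>0$ is a small absolute constant. Truncate the Fourier series of $\rho$ at $|j|\leq m_0^{1/10}$, which causes a uniform error $O(m_0^{-1/10})$. For $p\leq z_1$, every rational $a\neq1$ arising from the expansion of $W\rho(\xi(p))$ is then covered by \eqref{eq:orth}. So
\[
\E\,W=1+O(m_0^{-1/10}),\qquad\E\,W\rho(\xi(p))=\bE\,W\rho(\xi(p))+O(m_0^{-1/10}).
\]
The last expectation equals $\delta$ if $p>z$. If $p\leq z$, it is $O(p/z)$ by \eqref{eq:rho} and \eqref{eq:fejer}. Since $W\geq0$, some $\xi$ satisfies
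\[
\sum_{p\leq z_1}w_p\rho(\xi(p))\leq\delta\log\frac{\log z_1}{\log z}+O\Big(\frac1{\log z}\Big).
\]

We treat the primes in $(z_1,y]$ by Lemma \ref{lem:primes}. Using $\delta\leq\delta_{g,m-1}$, and then \eqref{eq:dgk}, we obtain
\begin{align*}
\Delta&\leq\delta_{g,m-1}\log L-\delta\log_2z+O(1/\log z)\\
&=\delta\log L+\tfrac14-\delta\log_2z+O(1/\log z).
\end{align*}
So the right side of \eqref{eq:Delta} is at least
\[
\big(1+O(1/\log z)\big)e^\gamma(4eA)^{-1/4}L^{1-\delta}(\log z)^\delta .
\]
Here $\log z=\log_3L+\log_4L+O(1)$ and $e^\gamma(4eA)^{-1/4}=\pi c_g(\log L)^{-1/4}$. This proves \eqref{eq:finer}. The first claim follows by Lemma \ref{lem:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{pro:chi} and \ref{pro:psi}. In both cases $\log_3L\sim\log_5Q$. In case (b) we have $L\geq\log_2Q$, so $H_g(L)\geq H_g(\log_2Q)$. In case (a) we have $L=\sigma\log_2Q$, where $\sigma=1-\log g/\log_2Q-o(1)$ lies in $(0,1)$. Then $H_g(L)\geq\sigma H_g(\log_2Q)$.
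\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
For (a), combine case (a) of Proposition \ref{pro:chi} with \eqref{eq:finer}, noting that $L=\log_2Q+O_g(\log_3Q)$. For (b), use case (b) of Proposition \ref{pro:chi}, with $\psi$ the odd character modulo $3$. Now $L=\log_2Q+\log_3Q+O(1)$, and in \eqref{eq:Delta} we have $\Delta\ll g^{-2}\log L\ll1/L$.
\end{proof}

\section{Proof of Theorem 3}

We begin with logarithmic means. Let $F$ be completely multiplicative with $|F|\leq1$, and suppose that $F(p)=0$ for $p>e^V$, where $V\geq2$. Put $\widehat F(t)=\sum_nF(n)n^{-1-it}$. Given $N=e^U\geq1$ and $h\geq1$, define
\[
I_h(G)=\frac1\pi\int_{-1/h}^{1/h}G(t)\frac{\sin Ut}t(1-h|t|)\,dt .
\]
If $G(t)=e^{-itu}$ with $u\geq0$, then $I_h(G)$ is the value at $u$ of the convolution of $\mathbf 1_{[-U,U]}$ with the Fej\'er kernel $2h\sin^2(v/2h)/(\pi v^2)$. It therefore lies in $[0,1]$, and equals $\mathbf 1_{u\leq U}+O(\min(1,h/|u-U|))$.

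The integers with $\log n$ in a unit interval contribute $O(1)$ to $\sum|F(n)|/n$, and the whole sum is $O(V)$. Separating the terms with $|\log n-U|>V$, we find that
\begin{equation}\label{eq:smooth}
\sum_{n\leq N}\frac{F(n)}n=I_h(\widehat F)+O(h\log V).
\end{equation}

The next lemma is a Hal\'asz-type bound which loses no constant factor. The grouping of primes into blocks is as in \cite[Proposition 6]{DW}.

\begin{lem}\label{lem:halasz}
Let $T\geq2$ be an integer, and suppose that $J=T^2\leq V\leq U$ and $1\leq h\leq V/T$. Suppose also that $|\widehat F(t)|\leq B(1+V|t|)^{1/4}$ for $|t|\leq1/h$. Put
\[
a_j=-\sum_{jV/J<\log p\leq(j+1)V/J}\log\Big(1-\frac{F(p)}p\Big)\qquad(0\leq j<J).
\]
Then
\[
\Big|\sum_{n\leq N}\frac{F(n)}n\Big|\leq\exp\Big(\Re a_0+\sum_{j=1}^{J-1}|a_j|\Big)+O\big(BT^{-1/4}+h\log V\big).
\]
\end{lem}

\begin{proof}
Let $h_1=V/T$. Then
\[
I_h(\widehat F)-I_{h_1}(\widehat F)=\frac1\pi\int_{-1/h}^{1/h}\widehat F(t)\big(\min(h_1,1/|t|)-h\big)\sin(U|t|)\,dt .
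\]
Integrating by parts on each side of $0$, we see that this is
\[
\ll\frac1U\Big(Bh_1+\int_{1/h_1\leq|t|\leq1/h}\frac{|\widehat F(t)|}{t^2}\,dt+\int_{-1/h}^{1/h}|\widehat F'(t)|\min\Big(h_1,\frac1{|t|}\Big)dt\Big).
\]
The first two terms contribute $O(BT^{-3/4})$. For the third, Gallagher's lemma and Chebyshev's estimate give
\[
\int_{-1}^1\Big|\frac{\widehat F'}{\widehat F}(t)\Big|^2dt\ll\int_{-\infty}^\infty\Big(\sum_{u<\log n\leq u+1}\frac{|F(n)|\Lambda(n)}n\Big)^2du\ll V,
\]
where $\Lambda$ is von Mangoldt's function. Also
\[
\int_{-1/h}^{1/h}|\widehat F(t)|^2\min(h_1,1/|t|)^2dt\ll B^2T^{1/2}h_1 .
\]
By the Cauchy--Schwarz inequality, the third term contributes $O(BT^{-1/4})$.

Now let $G(t)=\exp\big(\sum_{j<J}a_je^{-itjV/J}\big)$. By Mertens' estimates,
\begin{align*}
\log\widehat F(t)-\sum_{j<J}a_je^{-itjV/J}&\ll|t|\Big(1+\sum_{\log p\leq V/J}\frac{\log p}p+\frac VJ\sum_{V/J<\log p\leq V}\frac1p\Big)\\
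&\ll\frac{|t|V\log J}J .
\end{align*}
For $|t|\leq1/h_1$ this is $O(1)$, so $\widehat F(t)-G(t)\ll BT^{1/4}|t|V(\log J)/J$. Hence
\[
I_{h_1}(\widehat F)-I_{h_1}(G)\ll BT^{5/4}(\log J)/J\ll BT^{-1/4}.
\]
Finally, $G$ is a series in the functions $e^{-itu}$ with $u\geq0$. The absolute values of its coefficients add up to at most $\exp(\Re a_0+\sum_{j\geq1}|a_j|)$, and so this quantity bounds $|I_{h_1}(G)|$. The lemma follows from \eqref{eq:smooth}.
\end{proof}

\begin{pro}\label{pro:upper}
Suppose that no Dirichlet $L$-function vanishes in $\Re s>\vartheta$. Fix $\alpha>1/(1-\vartheta)$ and $\epsilon>0$. There is $\eta>0$ such that the following holds for all large $y$ and all odd $g\geq 3$. Let $L=\log y$ and $y\leq Y\leq y^{100}$. Let $f$ be completely multiplicative with $f(p)\in\mu_g\cup\{0\}$, and suppose that
\begin{equation}\label{eq:small}
\Big|\sum_{y<p\leq v}\frac{f(p)\bar\psi(p)}p\Big|\leq\eta
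\end{equation}
for all $v\leq Y$ and all characters $\psi$ of modulus at most $L^{1/2}$. Then
\[
S(f;Y)\leq(1+\epsilon)e^\gamma(\alpha\log_3L)^\delta H_g(L).
\]
\end{pro}

\begin{proof}
We may assume that $f(p)=0$ for $p>Y$. By Lemma \ref{lem:H},
\begin{equation}\label{eq:Hlow}
H_g(L)\gg L^{1-\delta}(\log L)^{-1/4}\gg L^{0.82},
\end{equation}
so errors of size $O(L^{4/5})$ are negligible.

\smallskip\noindent\emph{Step 1: reduction to a rational point.}
By continuity it is enough to consider irrational $\theta$. By \eqref{eq:rankin}, the terms with $n>X:=Y^{\log L}$ contribute $O(1)$. Put $R=L^{1/2}$, and let $b/r$ and $b'/r'$ be consecutive convergents to $\theta$ with $r<R\leq r'$.

By \eqref{eq:MV} with denominator $r'$, and partial summation, the terms with $Rr'<n\leq X$ contribute $O(L^{3/4}(\log L)^{5/2})$. The terms with $r'<n\leq Rr'$ contribute $O(\log L)$. Since $|\theta-b/r|\leq1/(rr')$, replacing $\theta$ by $b/r$ in the terms with $n\leq r'$ costs $O(1)$. So it suffices to bound
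\[
\Sigma=\sum_{n\leq\min(r',X)}\frac{f(n)}n\sin\frac{2\pi nb}r .
\]

\smallskip\noindent\emph{Step 2: reduction to one character.}
Group the terms according to $d=(n,r)$. For $(a,r/d)=1$ we have
\[
\sin\frac{2\pi a}{r/d}=\frac1{i\phi(r/d)}\sum_{\substack{\xi\bmod r/d\\\xi\text{ odd}}}\tau(\xi)\bar\xi(a).
\]
If $\xi$ is induced by a primitive character $\psi\pmod m$ and $r/d=ms$, then $\tau(\xi)=\mu(s)\psi(s)\tau(\psi)$. Therefore
\begin{equation}\label{eq:expand}
|\Sigma|\leq\sum_{m\mid r}\ \sideset{}{^*}\sum_{\substack{\psi\bmod m\\\psi\text{ odd}}}\frac{\sqrt m}{\phi(m)}\sum_{\substack{ds=r/m\\(s,m)=1}}\frac{\mu^2(s)}{d\phi(s)}\Sigma(\psi,s),
\end{equation}
where
\[
\Sigma(\psi,s)=\max_{N\leq X}\Big|\sum_{\substack{n\leq N\\(n,s)=1}}\frac{f(n)\bar\psi(n)}n\Big| .
\]
Put $\kappa(s)=1/2$ for even $s$, and $\kappa(s)=1$ for odd $s$. Checking one prime at a time shows that
\begin{equation}\label{eq:weights}
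\sum_{\substack{ds=r/m\\(s,m)=1}}\frac{\mu^2(s)\kappa(s)}{d\phi(s)}\leq1 .
\end{equation}

Let $y_0=\exp(L^{1/100})$ and
\[
D(\psi)=\max_{|t|\leq1}\Re\sum_{y_0<p\leq Y}\frac{f(p)\bar\psi(p)}{p^{1+it}}.
\]
By \eqref{eq:smooth} with $h=L^{1/2}$,
\[
\Sigma(\psi,s)\ll\big(L^{1/100}e^{D(\psi)}+L^{1/2}\big)\log L .
\]
List the characters in \eqref{eq:expand} as $\psi_1,\psi_2,\dots$, in decreasing order of $D(\psi)$, and let $t_j$ attain $D(\psi_j)$. For $j\leq4$ and large $L$, the Cauchy--Schwarz inequality gives
\[
jD(\psi_j)\leq\sum_{y_0<p\leq Y}\frac1p\Big|\sum_{l\leq j}\psi_l(p)p^{it_l}\Big|\leq\sqrt j\log L .
\]
Indeed $\sum_{y_0<p\leq Y}1/p=0.99\log L+O(1)$, and the off-diagonal terms are $O(1)$ by the Siegel--Walfisz theorem.

So $\psi_2$ and $\psi_3$ contribute $O(L^{0.72})$ to \eqref{eq:expand}. The characters $\psi_j$ with $j\geq4$ contribute $\ll L^{0.52}\sum_{m\mid r}\sqrt m\ll L^{0.78}$. Only $\psi=\psi_1$ remains.

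\smallskip\noindent\emph{Step 3: the remaining character.}
Let $\psi$ have conductor $m$, and let $k$ be the order of $\psi^g$. Since $\psi^g$ is odd, $k$ is even; also $k\mid k(m)$. Fix $s$ as in \eqref{eq:expand}, and put
\[
\beta=\delta_{g,k},\qquad z=(\log(m\log L))^\alpha,\qquad B_0=\frac{e^\gamma(\log z)^\beta L^{1-\beta}}{\sqrt m},\qquad B=\kappa(s)\frac{\phi(m)}{\sqrt m}B_0 .
\]
Sums of length $N\leq\exp(L^{3/4})$ are $O(L^{3/4})$. For larger $N$, let $V=\log\min(N,Y)$, and let $F$ be the restriction of $f\bar\psi$ to integers coprime to $s$ with $P^+(n)\leq e^V$. By \eqref{eq:rho},
\begin{equation}\label{eq:local}
\Re(\zeta F(p))\leq1-\rho(\bar\zeta^g\psi(p)^g)\qquad(|\zeta|=1,\ p\nmid m).
\end{equation}

We bound the Euler factors at $p\leq z$ trivially, noting that $F(p)=0$ when $p\mid ms$, and that $\sum_{p\mid m,\,p>z}1/p=o(1)$. For $p>z$ we use \eqref{eq:local} with $\zeta=1$, and Lemma \ref{lem:primes}. This gives
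\begin{equation}\label{eq:euler}
\prod_{p\leq w}\Big|1-\frac{F(p)}p\Big|^{-1}\leq(1+o(1))B\Big(\frac{\log w}L\Big)^{1-\beta}\qquad(\log w\geq L^{1/2}).
\end{equation}
For $|t|\leq L^{-1/2}$, take $\log w=\min(V,1/|t|)$. Dropping $p^{-it}$ from the Euler factors with $p\leq w$ changes their product by a bounded factor. The factors with $p>w$ contribute $O(V/\log w)$. Since $\beta\leq1/4$ and $V\leq100L$, we deduce that
\[
\widehat F(t)\ll B(V/\log w)^\beta\ll B(1+V|t|)^{1/4}.
\]

We may therefore apply Lemma \ref{lem:halasz}, with $h=L^{1/2}$ and a fixed $T\geq10$. By \eqref{eq:euler},
\[
e^{\Re a_0}\leq(1+o(1))B\big(V/(JL)\big)^{1-\beta}.
\]
Consider a block with $j\geq1$. By \eqref{eq:small}, its primes $p>y$ contribute at most $2\eta+o(1)$ to $|a_j|$. For its primes $p\leq y$, choose $\zeta$ to make $\zeta\sum F(p)/p$ nonnegative, and apply \eqref{eq:local} and Lemma \ref{lem:primes}. With $V_0=\min(V,L)\geq V/J$, we get
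\[
\sum_{j\geq1}|a_j|\leq\Big(1-\beta+O\Big(\frac1{g^2k^2}\Big)\Big)\log\frac{V_0J}V+2J\eta+o(1).
\]
Insert these bounds into Lemma \ref{lem:halasz}, and sum over $s$ using \eqref{eq:weights}. We obtain
\begin{equation}\label{eq:final}
|\Sigma|\leq B_0\Big(\exp\Big(O\Big(\frac{\log T}{g^2k^2}\Big)+2T^2\eta+o(1)\Big)+O(T^{-1/4})\Big)+O(L^{4/5}).
\end{equation}

There are now three cases. If $m>(\log L)^2$, then $B_0\ll m^{-2/5}L^{1-\delta}$. If $m\leq(\log L)^2$ and $gk\leq(\log L)^{1/3}$, then by \eqref{eq:dgk} we have $B_0\ll L^{1-\delta}\exp(-(\log L)^{1/3})$. In both cases $B_0=o(H_g(L))$ by \eqref{eq:Hlow}, which is more than enough.

In the remaining case $gk>(\log L)^{1/3}$ and $\log z=\alpha\log_3L+O(1)$. Then $(\log z)^\beta\sim(\alpha\log_3L)^\delta$ by \eqref{eq:dgk}. Since $\beta\geq\delta_{g,k(m)}$, it follows that
\[
B_0\leq(1+o(1))e^\gamma(\alpha\log_3L)^\delta H_g(L).
\]
The proposition follows from \eqref{eq:final} on taking $T$ large and then $\eta$ small.
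\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
In both parts we take $Y=(\log Q)^{100}$.

For (a), let $Q=q/2$, fix $\alpha\in(2,3)$, and put $y=(\log Q)^\alpha$. If $\psi$ has modulus at most $L^{1/2}$, then $\chi\bar\psi$ is nonprincipal. So \eqref{eq:small} holds for $f=\chi$ and large $q$, by \eqref{eq:pnt} with $\vartheta=1/2$. We have $H_g(\alpha\log_2Q)\leq\alpha^{1-\delta}H_g(\log_2Q)$. Hence Lemma \ref{lem:trunc} and Proposition \ref{pro:upper} give
\[
M(\chi)\leq\big((1+\epsilon)\alpha+o(1)\big)\sqrt q\,\cM_g(q).
\]
Now let $\alpha\to2$ and $\epsilon\to0$.

For (b), take $y=\log Q$, and take $\alpha$ slightly larger than $1/(1-\vartheta)$. By Lemma \ref{lem:trunc} and Proposition \ref{pro:upper}, it suffices to show that for each fixed $\eta>0$, condition \eqref{eq:small} fails for at most $Q^{1-c'}$ characters in $\cF_g(Q)$, with $c'>0$ depending on $\eta$ and $\epsilon$.

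There are only $Q^{o(1)}$ choices of an integer $v\leq Y$, a character $\psi$, and $\zeta\in\{\pm1,\pm i\}$. For each choice, put
\[
G=\exp\Big(\sigma\Re\Big(\zeta\sum_{y<p\leq v}\frac{\chi(p)\bar\psi(p)}p\Big)\Big),\qquad\sigma=\frac\epsilon{10}\log Q .
\]
Since $\sum_{y<p\leq Y}1/p\leq5$, we have $\|G\|\leq e^{5\sigma}=Q^{\epsilon/2}$. By independence,
\[
\bE\,G\leq\exp\Big(\sigma^2\sum_{p>y}p^{-2}\Big)=Q^{o(1)}.
\]
So $\E\,G\leq Q^{o(1)}$ by Lemma \ref{lem:equi}(b). By Markov's inequality, the real part in the definition of $G$ exceeds $\eta/2$ for at most $Q^{1-\epsilon\eta/20+o(1)}$ characters. Summing over $v$, $\psi$ and $\zeta$ completes the proof.
\end{proof}

\end{document}
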